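\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\epsilon}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of compensated regularity for
two-dimensional unit vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bronsard, Golovaty, Lamy and Sternberg proved that the $L^2$ norm of $\dv u$
controls half a derivative of $u$ in $L^3_{\loc}$,
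for planar unit vector fields of class $H^1$
and for their limits under an $L^2$ bound on the divergence.
We give a short proof of this theorem, without entropies or kinetic formulation.
The estimate comes from one integration by parts,
applied to a finite difference of $u$ written in polar form,
and from H\"older's inequality.
A weighted version of the same computation raises the integrability exponent
from $3$ to $4$, which is optimal.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be bounded and open.
In \cite{BGLS}, Bronsard, Golovaty, Lamy and Sternberg study the limit $\e\to 0$ of
\begin{align*}
E_\e(u)=\int_\Omega (\dv u)^2+\e(\curl u)^2\, dx\,,
\qquad u\in H^1(\Omega;\mathbb S^1)\,,
\end{align*}
a planar liquid crystal energy in which bend is much cheaper than splay.
Since only the divergence stays under control,
it is not clear that limits of bounded energy sequences have any regularity,
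or even unit length.
These limits form the set
\begin{align*}
\mathcal S=\Big\lbrace u\in L^\infty(\Omega;\R^2)\colon\;
&\exists\, \e_j\searrow 0,\ u_j\in H^1(\Omega;\mathbb S^1)\text{ such that}
\\
&\sup_j E_{\e_j}(u_j)<\infty\text{ and }u_j\to u\text{ in }\mathcal D'(\Omega)
\Big\rbrace\,.
\end{align*}
Constant sequences show that $H^1(\Omega;\mathbb S^1)\subset\mathcal S$.
The main theorem of \cite{BGLS} says that every map in $\mathcal S$ has half a derivative.
Our purpose is to derive it by an elementary computation.

\subsection{The interior estimate}

We write $D^hu(x)=u(x+h)-u(x)$.

\begin{theorem}[{\cite[Theorem~1.1]{BGLS}}]\label{t:main}
Let $\Omega'\subset\subset\Omega$ be open.
There is a constant $C$, depending only on $\Omega'$ and $\Omega$,
such that every $u\in\mathcal S$,
and in particular every $u\in H^1(\Omega;\mathbb S^1)$, satisfies
\begin{align}\label{eq:main}
\|D^h u\|_{L^3(\Omega'\cap(\Omega'-h))}
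\leq C\big(1+\|\dv u\|_{L^2(\Omega)}\big)^{\frac12}|h|^{\frac12}
\qquad\forall h\in\R^2\,.
\end{align}
\end{theorem}

The proof in \cite[\S 2]{BGLS} follows the method of \cite{GP13,GL20}.
A family of entropies yields a kinetic equation for
$\mathbf 1_{u(x)\cdot e^{is}>0}$, with a measure as source term.
That equation gives an identity for a double integral in the kinetic variable,
and a coercivity lemma from \cite{GL20} bounds the double integral from below
by a multiple of $|D^hu|^3$.
Another route to Besov bounds, through an infinite family of trigonometric entropies,
is developed in \cite{GMPS24,BMMPS}.
For the exponents in \eqref{eq:main}, the recent work \cite{BMMPS} appeals to \cite{BGLS}.

We work directly with a local phase $\theta$ of $u=e^{i\theta}$.
Any compactly supported $H^1$ vector field $w$ satisfies
\begin{align}\label{eq:intro}
\int w_1\partial_1w_2-w_2\partial_1w_1\, dx=-2\int w_2\dv w\, dx\,.
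\end{align}
We take for $w$ a centered finite difference of $u$, localized by a cut-off
and set to zero where the corresponding difference of $\theta$ is negative.
The integrand on the left is then an exact derivative with respect to the step size,
and its primitive dominates $|w|^3$.
The right-hand side is linear in $w$ and in $\dv w$,
so H\"older's inequality closes the estimate.

The closest precedent is the modified K\'arm\'an-Howarth-Monin identity
of Goldman, Josien and Otto \cite[Lemma~4.1]{GJO15}.
For Burgers' equation, it replaces the kinetic argument of \cite{GP13} by a direct calculation.
We owe to that work the ideas of differentiating with respect to the step size
and of gaining coercivity from the sign of the increment.
Formula \eqref{eq:intro} is an integration by parts of div-curl type \cite{murat78,tartar79}.
The kinship of the kinetic proof with both of these is noted in \cite[Remark~2.5]{BGLS}.
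Our truncation is in the spirit of Kruzhkov's comparison of two solutions \cite{kruzhkov70},
and of the truncated phases used by Rivi\`ere and Serfaty \cite{RS03}.
What we add is the observation that the polar form of a chord of $\mathbb S^1$
turns \eqref{eq:intro} into an exact coercive identity, however large the oscillation of $\theta$.

\begin{remark}
The intermediate result \cite[Theorem~2.3]{BGLS} gives \eqref{eq:main}
for all solutions of the kinetic equation.
Some of these, such as the vortex $ix/|x|$, lie outside $\mathcal S$.
We bypass that result and make no claim about this larger class.
\end{remark}

\subsection{The optimal integrability exponent}

In \cite{BGLS}, the exponent $4$ appears instead of $3$ both in the sufficient condition
for membership in $\mathcal S$ and in the one-dimensional theory,
see Theorems~1.6 and~1.7 there.
Inserting a weight in our computation gives this exponent in the interior estimate as well.
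To our knowledge, this is new.

\begin{theorem}\label{t:L4}
Theorem~\ref{t:main} remains true with $L^4$ in place of $L^3$.
It is false with $L^p$ in place of $L^3$ if $p>4$.
\end{theorem}

\subsection{Plan of the article}

The complete proof of Theorem~\ref{t:main} is in \S\ref{s:reg}.
Theorem~\ref{t:L4} is a complement, proved afterwards in \S\ref{s:L4}.
We identify $\R^2$ with $\mathbb C$,
and write $p\wedge q=p_1q_2-p_2q_1$ and $s_+=\max(s,0)$.
The constants implied by $\lesssim$ and $\gtrsim$ are absolute.

\section{Compensated regularity}\label{s:reg}

The proof of Theorem~\ref{t:main} has three ingredients:
\begin{itemize}
\item an identity for the increments of an $H^1$ phase, in Lemma~\ref{l:id};
\item the bound which H\"older's inequality extracts from it, in Lemma~\ref{l:estim};
\item the stability of the identity along bounded energy sequences, in Lemma~\ref{l:lim}.
\end{itemize}
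The first two suffice for $u\in H^1(\Omega;\mathbb S^1)$.
The third is needed because \eqref{eq:main} involves the divergence of the limit $u$,
whose norm may be much smaller than those of the divergences of its approximations.

We use the following textbook facts, in which $B\subset\R^2$ is an open disk.
\begin{itemize}
\item[(a)] Every $u\in H^1(B;\mathbb S^1)$ can be written $u=e^{i\theta}$
with $\theta\in H^1(B;\R)$, see \cite[\S 1]{BM21}.
\item[(b)] If $f\in H^1(B)$, then $f_+\in H^1(B)$ and
$\nabla f_+=\mathbf 1_{f>0}\nabla f$, see \cite[Lemma~7.6]{GT}.
\item[(c)] If $(f_j)$ is bounded in $L^1(B)$ and
$\sup_j\|D^hf_j\|_{L^1(B\cap(B-h))}\to0$ as $h\to0$,
then a subsequence converges in $L^1_{\loc}(B)$ and a.e.
This is the Kolmogorov-Riesz theorem \cite[Theorem~4.26]{brezis11},
applied after multiplication by cut-offs.
\end{itemize}

\subsection{An identity for the increments of the phase}\label{ss:id}

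Let $B$ be an open disk, and let $\theta\in L^1_{\loc}(B;\R)$
be such that $u=e^{i\theta}$ has $\dv u\in L^2(B)$.
We call a pair $(\eta,h)$ \emph{admissible} in $B$ if
$\eta\in C_c^1(B;[0,1])$, $h\in\R^2$ and $|h|<\dist(\supp\eta,\partial B)$.
For $x$ near $\supp\eta$ we set
\begin{align*}
&\psi_h(x)=\frac{\theta(x+h)-\theta(x-h)}2\,,
\qquad
\mu_h(x)=\frac{\theta(x+h)+\theta(x-h)}2\,,
\\
&v_h(x)=\frac{u(x+h)-u(x-h)}2=\sin(\psi_h(x))\, ie^{i\mu_h(x)}\,.
\end{align*}
The truncated increment is
\begin{align}\label{eq:w}
w_h=\eta\,\mathbf 1_{\psi_h>0}\, v_h=\eta\sin\big((\psi_h)_+\big)\, ie^{i\mu_h}\,,
\end{align}
and coercivity will come from the nonnegative, $1$-Lipschitz function
\begin{align*}
G(s)=\int_0^{s_+}\sin^2\sigma\, d\sigma\,.
\end{align*}

\begin{lemma}\label{l:id}
If $\theta\in H^1(B)$, then for every admissible pair $(\eta,h)$,
\begin{align}\label{eq:id}
\int_B\eta^2\, G(\psi_h)\, dx
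=2\int_0^1\!\!\int_B (w_{th}\wedge h)\,\dv(\eta v_{th})\, dx\, dt\,.
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:id}]
Every compactly supported $w\in H^1(B;\R^2)$ satisfies
\begin{align}\label{eq:ibp}
\int_B w\wedge (h\cdot\nabla) w\, dx=2\int_B (w\wedge h)\dv w\, dx\,.
\end{align}
Indeed, both sides are linear in $h$.
For $h=\mathbf e_1$ both equal $-2\int w_2\,\partial_1w_1$:
on the left integrate by parts, and on the right use $\int w_2\,\partial_2w_2=0$.
For $h=\mathbf e_2$ both equal $2\int w_1\,\partial_2w_2$, in the same way.

By \eqref{eq:w} and (b), for $t\in[0,1]$ the field $w_{th}$ is in $H^1$,
has compact support, and satisfies
$\dv w_{th}=\mathbf 1_{\psi_{th}>0}\dv(\eta v_{th})$.
Since $w_{th}=0$ where $\psi_{th}\leq0$, this gives
\begin{align}\label{eq:rhs}
(w_{th}\wedge h)\dv w_{th}=(w_{th}\wedge h)\dv(\eta v_{th})\,.
\end{align}
Next, $\theta$ is absolutely continuous on almost every line parallel to $h$.
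So for a.e.\ $x$ the function $t\mapsto\psi_{th}(x)$ is absolutely continuous, with
\begin{align*}
\frac{d}{dt}\psi_{th}(x)
=\frac{h\cdot\nabla\theta(x+th)+h\cdot\nabla\theta(x-th)}2
=h\cdot\nabla\mu_{th}(x)\,.
\end{align*}
A field $w=\rho\, ie^{i\mu}$, with $\rho$ and $\mu$ real,
has $w\wedge\partial_kw=\rho^2\partial_k\mu$.
Hence \eqref{eq:w} implies
\begin{align}\label{eq:lhs}
w_{th}\wedge(h\cdot\nabla)w_{th}
=\eta^2\sin^2\big((\psi_{th})_+\big)\,\frac d{dt}\psi_{th}
=\frac d{dt}\big[\eta^2G(\psi_{th})\big]\,.
\end{align}
Insert \eqref{eq:rhs} and \eqref{eq:lhs} in \eqref{eq:ibp},
and integrate over $t\in(0,1)$.
As $\psi_0=0$, the result is \eqref{eq:id}.
\end{proof}

\subsection{Estimating the increments}

\begin{lemma}\label{l:estim}
Let $\theta\in L^1_{\loc}(B)$ and $u=e^{i\theta}$, with $\dv u\in L^2(B)$.
If \eqref{eq:id} holds for all admissible pairs, then for each such pair
\begin{align}\label{eq:estim}
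\frac13\int_B\eta^2|v_h|^3\, dx
\leq\int_B\eta^2\, G(|\psi_h|)\, dx
\lesssim \big(M|h|\big)^{\frac32}\,,
\end{align}
where $M=\|\dv u\|_{L^{3/2}(B)}+\|\nabla\eta\|_{L^{3/2}(B)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:estim}]
For $s\geq0$ we have
\begin{align*}
|\sin s|^3=3\,\Big|\int_0^s\sin^2\sigma\cos\sigma\, d\sigma\Big|\leq 3\,G(s)\,.
\end{align*}
This proves the first inequality in \eqref{eq:estim}.
It also shows that, for $|k|\leq|h|$,
\begin{align*}
\|w_k\|_{L^3}^3\leq X:=\sup_{|k'|\leq|h|}\,3\int_B\eta^2\,G(\psi_{k'})\, dx\,.
\end{align*}
Here $X<\infty$, because $G(s)\leq|s|$ and $\theta\in L^1_{\loc}(B)$.
Since $|v_k|\leq1$, we also have $\|\dv(\eta v_k)\|_{L^{3/2}}\leq M$.
H\"older's inequality in \eqref{eq:id}, for each step of length at most $|h|$,
therefore gives
\begin{align*}
X\leq 6M|h|\,X^{\frac13}\,,\qquad\text{that is,}\qquad X\leq(6M|h|)^{\frac32}\,.
\end{align*}
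The second inequality in \eqref{eq:estim} follows,
since $G(|\psi_h|)=G(\psi_h)+G(\psi_{-h})$.
\end{proof}

\subsection{Passing to the limit}

As $G$ grows linearly at $+\infty$, the bound \eqref{eq:estim} controls the increments
of the phase itself.
This is what makes \eqref{eq:id} stable.
Below, all disks $B_\rho$ have the same center.

\begin{lemma}\label{l:lim}
Let $u_j\in H^1(B_{3r};\mathbb S^1)$ satisfy $\sup_j\|\dv u_j\|_{L^2(B_{3r})}<\infty$
and $u_j\to u$ in $\mathcal D'(B_{3r})$.
Along a subsequence, $u_j=e^{i\theta_j}$ with $\theta_j\in H^1(B_{3r})$
and $\theta_j\to\theta$ in $L^1_{\loc}(B_r)$ and a.e.\ in $B_r$.
Moreover $u=e^{i\theta}$ in $B_r$, $\dv u\in L^2(B_r)$,
and $\theta$ satisfies \eqref{eq:id} for all pairs admissible in $B_r$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:lim}]
Take the phases $\theta_j$ given by (a), and add multiples of $2\pi$
so that their averages $\bar\theta_j$ over $B_r$ lie in $[0,2\pi)$.
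A superscript $j$ marks the quantities built from $\theta_j$,
and $C$ denotes constants independent of $j$ and $h$.
Lemmas~\ref{l:id} and~\ref{l:estim}, used in $B_{3r}$
with a cut-off $\eta\in C_c^1(B_{2r};[0,1])$ equal to $1$ on $B_r$, give
\begin{align*}
\int_{B_r}G(|\psi^j_h|)\, dx\leq C|h|^{\frac32}\qquad\text{for }|h|\leq r\,.
\end{align*}
For $s\geq0$ we have $G(s)=(2s-\sin2s)/4\gtrsim\min(s^3,s)$,
so $s\lesssim G(s)^{1/3}+G(s)$.
By H\"older's inequality, $\|\psi_h^j\|_{L^1(B_r)}\leq C|h|^{1/2}$ for $|h|\leq r$.
Since $D^h\theta_j(x)=2\psi^j_{h/2}(x+h/2)$ and $B_r$ is convex, we obtain
\begin{align*}
\|D^h\theta_j\|_{L^1(B_r\cap(B_r-h))}\leq C|h|^{\frac12}
\qquad\text{for }|h|\leq 2r\,.
\end{align*}
Integrating this over $|h|\leq2r$ yields
\begin{align*}
\|\theta_j-\bar\theta_j\|_{L^1(B_r)}
\leq\frac1{|B_r|}\int_{B_r}\int_{B_r}|\theta_j(y)-\theta_j(x)|\, dx\, dy\leq C\,.
\end{align*}
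By (c), a subsequence converges in $L^1_{\loc}(B_r)$ and a.e.\ to some $\theta$,
and then $u=e^{i\theta}$ in $B_r$.
Also, $\dv u_j\rightharpoonup\dv u$ weakly in $L^2$,
because this sequence is bounded in $L^2$ and converges in $\mathcal D'$.

Now fix any pair $(\eta,h)$ admissible in $B_r$, and write \eqref{eq:id} for $\theta_j$.
The left-hand side converges because $G$ is Lipschitz.
For each $t$, the last expression in \eqref{eq:w} is a bounded continuous function
of the two values of the phase, so $w^j_{th}\to w_{th}$ strongly in $L^2$.
Meanwhile $\dv(\eta v^j_{th})\rightharpoonup\dv(\eta v_{th})$ weakly in $L^2$.
Thus the inner integral on the right-hand side converges for each $t$.
It is bounded uniformly in $j$ and $t$,
so dominated convergence gives \eqref{eq:id} for $\theta$.
\end{proof}

\subsection{Proof of the interior estimate}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
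Let $u\in\mathcal S$ and $r=\dist(\Omega',\partial\Omega)/3$,
and center the disks at any point of $\overline{\Omega'}$.
By the definition of $\mathcal S$, Lemma~\ref{l:lim} applies in $B_{3r}\subset\Omega$.
We may therefore use Lemma~\ref{l:estim} in $B_r$,
with a cut-off $\eta\in C_c^1(B_{3r/4};[0,1])$ equal to $1$ on $B_{r/2}$,
for which $M\leq C(r)(1+\|\dv u\|_{L^2(\Omega)})$.
Since $D^hu(x)=2v_{h/2}(x+h/2)$, we find, for $|h|\leq r/2$,
\begin{align*}
\|D^hu\|_{L^3(B_{r/4})}\leq2\|v_{h/2}\|_{L^3(B_{r/2})}
\leq C(r)\big(1+\|\dv u\|_{L^2(\Omega)}\big)^{\frac12}|h|^{\frac12}\,.
\end{align*}
Finitely many disks $B_{r/4}$ cover $\overline{\Omega'}$,
which proves \eqref{eq:main} for $|h|\leq r/2$.
For $|h|>r/2$ it follows from $|D^hu|\leq2$.
\end{proof}

\section{The optimal integrability exponent}\label{s:L4}

We turn to Theorem~\ref{t:L4}.
Let $\gamma(s)=ie^{is}$, so that $\dv e^{i\theta}=\gamma(\theta)\cdot\nabla\theta$
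for $\theta\in H^1$.
The two integrands in \eqref{eq:ibp} differ by the divergence of $(w\wedge h)w$.
When $w$ is a chord $e^{i\beta}-e^{i\alpha}=\int_\alpha^\beta\gamma$,
this flux is a double integral over $[\alpha,\beta]^2$.
We insert in it a weight which vanishes on the diagonal.
Weights of that kind were used in the kinetic setting, for divergence-free fields,
by Lorent and Peng \cite[\S 4.3]{LP23}.
For such fields, fourth powers of increments can also be estimated
through the Jin-Kohn entropies, see \cite[\S 2.1]{TWW} and the references there.

\subsection{A weighted flux}

Fix $h\in\R^2$. For $\alpha\leq\beta$ define
\begin{align*}
&W(s)=\int_\alpha^\beta|\sin(s-\sigma)|\,\big(\gamma(\sigma)\wedge h\big)\, d\sigma\,,
\\
&a(\alpha,\beta)=W(\alpha)\,,\qquad b(\alpha,\beta)=W(\beta)\,,
\qquad A(\alpha,\beta)=\int_\alpha^\beta W(s)\gamma(s)\, ds\,,
\end{align*}
and let $a$, $b$ and $A$ vanish for $\alpha>\beta$.
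The role of $G$ is taken by
\begin{align*}
H(s)=\int_0^{s_+}g(\sigma)\, d\sigma\,,
\qquad g(s)=\int_0^s|\sin\sigma|\sin\sigma\, d\sigma\,.
\end{align*}
The function $g$ is $2\pi$-periodic and nonnegative, with $g(s)\gtrsim s^3$ on $[0,1]$.
So $H$ is Lipschitz and $C^1$, and
\begin{align}\label{eq:H}
\min(s_+,1)^4\lesssim H(s)\,.
\end{align}

\begin{lemma}\label{l:flux}
We have $|a|+|b|+|A|\lesssim|h|\,H(\beta-\alpha)^{1/2}$.
Moreover $a$ and $b$ are bounded and continuous, $A$ is bounded and $C^1$, and
\begin{align}\label{eq:dA}
\partial_\beta A=2b\,\gamma(\beta)-H'(\beta-\alpha)\,h\,,
\qquad
\partial_\alpha A=-2a\,\gamma(\alpha)-H'(\beta-\alpha)\,h\,.
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:flux}]
The weight is $\pi$-periodic in $s$ and in $\sigma$, while $\gamma(\cdot+\pi)=-\gamma$.
Integrals over intervals of length $2\pi$ therefore vanish, in either variable.
So $a,b,A$ are $2\pi$-periodic in $\beta\in[\alpha,\infty)$,
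and $|a|+|b|+|A|\lesssim|h|$.
Using $|\sin(s-\sigma)|\leq\beta-\alpha$ when $0\leq\beta-\alpha\leq1$, we obtain
\begin{align*}
|a|+|b|+|A|\lesssim|h|\min\big((\beta-\alpha)_+,1\big)^2\,.
\end{align*}
With \eqref{eq:H}, this gives the bounds, and continuity across $\lbrace\alpha=\beta\rbrace$.

For $\alpha<\beta$, differentiating the double integral gives
$\partial_\beta A=J(\beta)$ and $\partial_\alpha A=-J(\alpha)$, where
\begin{align*}
J(s)=\int_\alpha^\beta|\sin(s-\sigma)|
\Big[\big(\gamma(\sigma)\wedge h\big)\gamma(s)
+\big(\gamma(s)\wedge h\big)\gamma(\sigma)\Big]\, d\sigma\,.
\end{align*}
All $p,q\in\R^2$ satisfy $(p\wedge h)q=(q\wedge h)p+(p\wedge q)h$.
With $p=\gamma(s)$ and $q=\gamma(\sigma)$ we have $p\wedge q=\sin(\sigma-s)$, hence
\begin{align*}
J(s)=2W(s)\gamma(s)+h\int_\alpha^\beta|\sin(\sigma-s)|\sin(\sigma-s)\, d\sigma\,.
\end{align*}
The last integral is $g(\beta-\alpha)$ for $s=\alpha$, and $-g(\beta-\alpha)$ for $s=\beta$.
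This proves \eqref{eq:dA} for $\alpha<\beta$.
The right-hand sides in \eqref{eq:dA} are continuous and vanish for $\alpha\geq\beta$,
so $A$ is $C^1$ and \eqref{eq:dA} holds everywhere.
\end{proof}

\subsection{Proof of the improved estimate}

\begin{proof}[Proof of Theorem~\ref{t:L4}]
We keep the notation of \S\ref{ss:id}, and first assume $\theta\in H^1(B)$.
Evaluate $a,b,A$ at $\alpha=\theta(x-th)$ and $\beta=\theta(x+th)$,
so that $\beta-\alpha=2\psi_{th}$, and set $f^\pm=(\dv u)(x\pm th)$.
By \eqref{eq:dA} and the chain rule,
\begin{align*}
\frac d{dt}H(2\psi_{th})
=H'(\beta-\alpha)\,h\cdot\nabla(\alpha+\beta)
=2bf^+-2af^--\dv\big[A(\alpha,\beta)\big]\,.
\end{align*}
For every admissible pair we deduce
\begin{align}\label{eq:id4}
\int_B\eta^2H(2\psi_h)\, dx
=2\int_0^1\!\!\int_B\eta^2\,(bf^+-af^-)+\eta\,\nabla\eta\cdot A\; dx\, dt\,.
\end{align}

Now let $u\in\mathcal S$, $B_{3r}\subset\Omega$ and $B=B_r$,
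and take $\theta_j\to\theta$ as in Lemma~\ref{l:lim}.
The identity \eqref{eq:id4} passes from $\theta_j$ to $\theta$ just as \eqref{eq:id} did:
$H$ is Lipschitz, the bounded coefficients $a,b,A$ converge strongly in $L^2$ for each $t$,
and $f^\pm$ converge weakly in $L^2$.
The quantity
\begin{align*}
Y=\sup_{|k|\leq|h|}\int_B\eta^2H(2\psi_k)\, dx
\end{align*}
is finite because $\theta\in L^1_{\loc}(B)$.
By \eqref{eq:id4}, Lemma~\ref{l:flux} and the Cauchy-Schwarz inequality,
\begin{align*}
Y\lesssim|h|\,\big(\|\dv u\|_{L^2(B)}+\|\nabla\eta\|_{L^2(B)}\big)\,Y^{\frac12}\,.
\end{align*}
Since $|v_h|^4\lesssim H(2\psi_h)+H(2\psi_{-h})$ by \eqref{eq:H}, it follows that
\begin{align*}
\int_B\eta^2|v_h|^4\, dx
\lesssim|h|^2\big(\|\dv u\|_{L^2(B)}+\|\nabla\eta\|_{L^2(B)}\big)^2\,.
\end{align*}
The covering argument of \S\ref{ss:proof} turns this into \eqref{eq:main} with the $L^4$ norm.

Finally, let $p>4$ and choose $\kappa$ with $1/4<\kappa<1/2-1/p$.
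On the unit disk $\Omega=B_1(0)$, the Lipschitz maps
$u_j=\exp\big(i\max(|x_1|,1/j)^\kappa\big)$ satisfy
$|\dv u_j|\leq|x_1|^{2\kappa-1}\in L^2(\Omega)$.
Their energies $E_{\e_j}(u_j)$ are bounded if $\e_j\to0$ fast enough,
so their limit $u=\exp(i|x_1|^\kappa)$ belongs to $\mathcal S$.
For small $\tau>0$ we have $|D^{\tau\mathbf e_1}u|\geq c\,\tau^\kappa$
where $0<x_1<\tau$, with $c=c(\kappa)>0$.
With $\Omega'=B_{1/2}(0)$, the $L^p$ norm of $D^{\tau\mathbf e_1}u$
on $\Omega'\cap(\Omega'-\tau\mathbf e_1)$ is thus at least a constant times $\tau^{\kappa+1/p}$,
which is not $O(\tau^{1/2})$ as $\tau\to0$.
\end{proof}

\end{document}
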